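\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\dbarbs}{\bar\partial_b^*}
\newcommand{\dbarbst}{\bar\partial_{b,t}^*}
\newcommand{\dW}{\bar\partial_W}
\newcommand{\dWs}{\bar\partial_W^*}
\newcommand{\Lb}{\bar L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_t}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Ran}{Range}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
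\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of regularity for $\dbarb$]{A short proof of closed range and regularity for $\dbarb$ on weakly $Y(q)$ CR-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%
%
\section{Introduction and Results}

This article gives a short proof of the theorems of Harrington and Raich \cite{HaRa11} on embedded CR-manifolds that satisfy weak $Y(q)$. These theorems assert closed range of $\dbarb$, continuity of the complex Green operator in $L^2$ and in weighted Sobolev spaces, and solvability in $C^\infty$. Our tools are one integration by parts, a convexity inequality, and the calculus of principal symbols. No earlier estimate for $\dbarb$ is assumed.

For pseudoconvex boundaries, closed range is due to Shaw \cite{Sha85}, Boas and Shaw \cite{BoSh86}, and Kohn \cite{Koh86}. Nicoara \cite{Nic06} treated pseudoconvex submanifolds of hypersurface type and dimension at least five. Her method, as developed in \cite{Rai10}, is the one used in \cite{HaRa11}. Coacalle and Raich \cite{CoRa21} later carried it out under a more general hypothesis and reworked the elliptic regularization. Other approaches pass through a complex manifold bounded by $M$. They require $M$ to be pseudoconvex \cite{Bar12} (see also \cite{BiSt17}) or to bound a domain in a Stein manifold \cite{HaRa15}, so they do not cover the theorems below.

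The difficulty is visible in the basic identity. For the weight $e^{-\tau|z|^2}$, integration by parts bounds
\[
\tau(q-m)\|v\|^2+\Rre(h\nabla_Tv,v)
\]
by the energy of the $(0,q)$-form $v$, up to $O(\|v\|^2)$. Here $h$ is a matrix built from the Levi form, $\nabla_T$ differentiates in the totally real direction, and $m$ counts the vector fields that are traded for their adjoints, as in \cite{AhBaZa06,Zam08,HaRa11}. Weak $Y(q)$ provides one choice with $h\geq0$ and another with $h\leq 0$. The first is useful at positive frequencies and the second at negative frequencies, and each dictates a sign for $\tau$. We keep this mechanism, which combines the weights of \cite{Hor65,Koh73}, the microlocalization of \cite{Koh86}, and Nicoara's idea of weighting the two cones separately. We shorten the analysis around it in three ways.

First, we fix the weight and work modulo compact operators. A weight then matters only through its principal symbol near the characteristic set. This removes the compatibility lemma for overlapping charts, the formula for the weighted adjoint, and the comparison of four energy forms, which \cite{HaRa11,CoRa21} import from \cite{Nic06}. One computation also serves for both cones.

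Second, the sharp G{\aa}rding inequality for systems is replaced by the convexity of a nonnegative Hermitian form (Lemma \ref{lem:convex}). This is a matrix version of the inequality of C\'ordoba and C\'ordoba \cite{CoCo03}, which was applied to G{\aa}rding inequalities on the line in \cite{CCFG13}.

Third, there is no elliptic regularization. The harmonic forms, the Green operator, and the four canonical solution operators all solve one first order system, and we prove regularity for that system once (Proposition \ref{prop:reg}). The argument is modeled on the use of bounded approximate weights to prove decay of eigenfunctions \cite{Agm82}.

In both theorems, $M^{2n-1}\subset\C^N$ is a smooth, compact, orientable CR-manifold of hypersurface type that satisfies weak $Y(q)$, and $1\leq q\leq n-2$. We write $\Hc^p$ for the space of $L^2$ forms of type $(0,p)$ in $\ker\dbarb\cap\ker\dbarbs$.

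\begin{thm}\label{thm:unweighted}
The following statements hold in $L^2(M)$.
\begin{enumerate}
\item The operator $\dbarb$ has closed range on $(0,q-1)$- and $(0,q)$-forms, $\dbarbs$ has closed range on $(0,q)$- and $(0,q+1)$-forms, and $\Box_b=\dbarb\dbarbs+\dbarbs\dbarb$ has closed range on $(0,q)$-forms.
\item The space $\Hc^q$ has finite dimension.
\item The complex Green operator $G_q$, the canonical solution operators $\dbarbs G_q$, $G_q\dbarbs$, $\dbarb G_q$, $G_q\dbarb$, and the Szeg\"o projections $S_q=I-\dbarbs\dbarb G_q$ and $S_{q-1}=I-\dbarbs G_q\dbarb$ are continuous.
\item If $\tilde q\in\{q,q+1\}$ and $\alpha\in L^2_{0,\tilde q}$ is $\dbarb$-closed and orthogonal to $\Hc^{\tilde q}$, then $\alpha=\dbarb u$ for some $u\in L^2_{0,\tilde q-1}$.
\end{enumerate}
\end{thm}

The second theorem concerns the $t$-norms of Definition \ref{defn:weight}. These include the norm used in \cite{HaRa11}; see Remark \ref{rem:HR norm}. A subscript $t$ means that adjoints and orthogonality refer to the $t$-norm.

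\begin{thm}\label{thm:weighted}
For each $s\geq0$ there is $T_s\geq0$ such that the following statements hold for every $t\geq 0$ and every $t$-norm.
\begin{enumerate}
\item All of Theorem \ref{thm:unweighted} holds for $\dbarb$, $\dbarbst$, $\Box_{b,t}$, $\Hc^q_t$, $G_{q,t}$, $S_{q,t}$, and $S_{q-1,t}$.
\item If $t\geq T_s$, then $\Hc^q_t\subset H^s$, and the operators
\[
G_{q,t},\quad \dbarbst G_{q,t},\quad G_{q,t}\dbarbst,\quad \dbarb G_{q,t},\quad G_{q,t}\dbarb,\quad S_{q,t},\quad S_{q-1,t}
\]
are continuous from $H^s$ to $H^s$.
\item If $t\geq T_s$, then $\dbarb$, $\dbarbst$, and $\Box_{b,t}$ have closed range as unbounded operators in $H^s$, at the form levels listed in Theorem \ref{thm:unweighted}(i).
\item Let $\tilde q\in\{q,q+1\}$, and let $\alpha$ be a $\dbarb$-closed $(0,\tilde q)$-form orthogonal to $\Hc^{\tilde q}_t$. If $\alpha\in H^s$, then $\dbarb u=\alpha$ has a solution in $H^s$. If $\alpha\in C^\infty$, it has a solution in $C^\infty$.
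\end{enumerate}
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{HaRa11} with the items regrouped, together with the inclusion $\Hc^q_t\subset H^s$ from \cite{CoRa21}. The orthogonality in Theorem \ref{thm:unweighted}(iv) is omitted from Theorem 1.1(viii) of the arXiv version of \cite{HaRa11}, but it is necessary. For example, take the sphere in $\C^n$ and $q=n-2$. Every $(0,n-1)$-form is closed, while exact forms satisfy $\int_M\alpha\wedge dz_1\wedge\dots\wedge dz_n=0$.
\end{rem}

Section \ref{sec:def} recalls weak $Y(q)$, and Section \ref{sec:local} introduces the weights. The basic estimate is Proposition \ref{prop:basic} in Section \ref{sec:basic}. Section \ref{sec:reg} derives closed range and Sobolev regularity from it, and Section \ref{sec:proofs} completes the proofs of the theorems.

%
%
\section{Definitions and Notation}\label{sec:def}

\subsection{CR manifolds and $\dbarb$}
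Hypersurface type means that $T^{1,0}(M)=T^{1,0}(\C^N)\cap\C TM$ has rank $n-1$. We use the metric induced from $\C^N$, in which the $\partial/\partial z_a$ are orthonormal. The unweighted $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_s$ is a norm on the Sobolev space $H^s$. On forms of all degrees, set
\[
D=\dbarb+\dbarbs.
\]

First order operators act on distributions and have their maximal domains in $L^2$. Friedrichs' lemma \cite[Appendix D]{ChSh01} states that, for a first order differential operator on a compact manifold without boundary, smooth sections are dense in this domain in the graph norm. Formal adjoints and Hilbert space adjoints therefore agree. Both facts persist when a pseudodifferential operator of order zero is added.

\subsection{The Levi form and weak $Y(q)$}
The orientation gives a global, purely imaginary vector field $T$ transverse to $T^{1,0}(M)\oplus T^{0,1}(M)$. For a local orthonormal frame $L_1,\dots,L_{n-1}$ of $T^{1,0}(M)$, the Levi form is the Hermitian matrix $(c_{jk})$ defined by
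\[
[L_j,\Lb_k]=c_{jk}T \mod T^{1,0}(M)\oplus T^{0,1}(M).
\]
Its eigenvalues are $\mu_1\leq\dots\leq\mu_{n-1}$.

\begin{defn}[\cite{HaRa11}]
The manifold $M$ satisfies \emph{weak $Z(p)$} if each point has a neighborhood $U$ with an orthonormal frame and an integer $m=m_p(U)\neq p$ such that
\[
\mu_1+\dots+\mu_p\geq c_{11}+\dots+c_{mm}\quad\text{on }U,
\]
and the sign of $p-m_p(U)$ is the same for all $U$. It satisfies \emph{weak $Y(q)$} if it satisfies weak $Z(q)$ and weak $Z(n-1-q)$.
\end{defn}

Our hypothesis thus determines two signs,
\[
\kappa_+=\sgn(q-m_q),\qquad \kappa_-=\sgn\big(m_{n-1-q}-(n-1-q)\big).
\]

%
%
\section{Computations in Local Coordinates}\label{sec:local}

Let $\bar\omega_1,\dots,\bar\omega_{n-1}$ be dual to $\Lb_1,\dots,\Lb_{n-1}$. Locally, scalar operators act on the coefficients of a form in the basis $\bar\omega_J$. In this basis $e_j=\bar\omega_j\wedge{}$ is a constant matrix, and
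\begin{equation}\label{eqn:clifford}
e_j^*e_k+e_ke_j^*=\delta_{jk},\qquad \sum_je_je_j^*=q\ \text{ on $(0,q)$-forms}.
\end{equation}
Up to terms of order zero, $\dbarb=\sum_je_j\Lb_j$.

\subsection{Pseudodifferential operators}
Let $\OP^m$ denote the classical pseudodifferential operators of order $m$ on $\bigoplus_p\Lambda^{0,p}(M)$, and let $\sigma$ denote the principal symbol. We call an operator \emph{scalar} if it preserves degrees and its principal symbol is a function times the identity. We use the following standard facts \cite{KoNi65,See65,Hor85}.
\begin{itemize}
\item Elements of $\OP^m$ map $H^s$ to $H^{s-m}$, so they are compact on $L^2$ if $m<0$.
\item The symbol map is onto, has kernel $\OP^{m-1}$, and respects products and adjoints. In particular, a commutator with a scalar operator has order one less than the product.
\item A self-adjoint, injective, elliptic element of $\OP^m$ has an inverse in $\OP^{-m}$.
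\item The norm of $A\in\OP^0$ modulo compact operators on $L^2$ is $\sup|\sigma(A)|$.
\end{itemize}
For each $s>0$, fix $\Lambda_s=I+F^*F$ with $F\in\OP^{s/2}$ scalar and elliptic. This operator is scalar and positive, and it is an isomorphism from $H^s$ onto $L^2$.

Let $\Sigma$ be the set of nonzero real covectors that annihilate $T^{0,1}(M)$. It is the disjoint union of the cones $\Sigma^\pm=\Sigma\cap\{\pm\sigma(T)>0\}$. The symbol of $\dbarb$ vanishes on $\Sigma$. Since $\sigma(D)^2=\sum_j|\sigma(\Lb_j)|^2$, the operator $D$ is elliptic off $\Sigma$.

\begin{defn}
A sequence $u_k\in L^2_{0,q}$ is a \emph{null sequence} if $u_k\to0$ weakly in $L^2$ and $Du_k$ is bounded in $L^2$.
\end{defn}

\begin{lem}\label{lem:elliptic}
If $A\in\OP^0$ and $\sigma(A)=0$ on $\Sigma$, then $\|Au_k\|\to0$ for every null sequence.
\end{lem}

\begin{proof}
Given $\delta>0$, write $A=A_1+A_2$ with $\sigma(A_1)=0$ near $\Sigma$ and $|\sigma(A_2)|\leq\delta$. Dividing $\sigma(A_1)$ by $\sigma(D)$ gives $A_1=F_1D+F_2$ with $F_1,F_2\in\OP^{-1}$. Both $u_k$ and $Du_k$ tend weakly to zero, so $\|A_1u_k\|\to0$. Finally, $\limsup\|A_2u_k\|\leq\delta\sup\|u_k\|$.
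\end{proof}

\subsection{Norms}

\begin{defn}\label{defn:weight}
Let $t\geq0$. A \emph{$t$-weight} is a scalar operator $W\in\OP^0$, with inverse in $\OP^0$, such that for each choice of sign
\[
\sigma(W)=f_\pm:=e^{-\kappa_\pm t|z|^2/2}\quad\text{in a conic neighborhood of }\Sigma^\pm.
\]
The associated \emph{$t$-norm} is $\tn{u}=\|Wu\|$.
\end{defn}

Such weights exist for every $t$. Take a scalar $\Pi\in\OP^0$ with symbol $1$ near $\Sigma^+$ and $0$ near $\Sigma^-$. Then $W=\Pi^*f_+\Pi+(I-\Pi)^*f_-(I-\Pi)$ is self-adjoint, injective, and elliptic, and it has the required symbol.

\begin{rem}\label{rem:HR norm}
The norm of \cite{HaRa11} is a $t$-norm. Its square is
\[
\sum_\nu\|f_+\tilde\zeta_\nu\Psi^+_{\nu,t}\zeta_\nu u\|^2+\|\tilde\zeta_\nu\Psi^0_{\nu,t}\zeta_\nu u\|^2+\|f_-\tilde\zeta_\nu\Psi^-_{\nu,t}\zeta_\nu u\|^2.
\]
Here $\sum\zeta_\nu^2=1$, $\tilde\zeta_\nu=1$ on $\supp\zeta_\nu$, and the $\Psi$'s are Fourier multipliers of order zero in small charts. The squares of their three symbols add up to $1$, and $\sigma(\Psi^\pm_{\nu,t})=1$ near $\Sigma^\pm$. The sum is therefore $(Eu,u)$, where $E\in\OP^0$ is scalar and elliptic and $\sigma(E)=f_\pm^2$ near $\Sigma^\pm$. As it defines a norm, $E$ is positive and injective. By Seeley's theorem \cite{See67}, the square root of a positive, invertible, elliptic $A\in\OP^2$ lies in $\OP^1$ and has symbol $\sigma(A)^{1/2}$. Hence $W=(\Lambda_1E\Lambda_1)^{1/2}\Lambda_1^{-1}$ is a $t$-weight with $W^*W=E$. This identification is our only use of Seeley's theorem.
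\end{rem}

\subsection{$\dbarb$ and its conjugates}
We move the weight from the norm to the operator by setting
\[
\dW=W\dbarb W^{-1},\qquad D_W=\dW+\dWs.
\]
The map $W$ is unitary from the $t$-norm to the unweighted norm and is an isomorphism of every $H^s$. It carries $\dbarb$ and $\dbarbst$ to $\dW$ and $\dWs$. We may therefore work with the unweighted inner product throughout.

For $\tau\in\R$, the same construction with the function $e^{-\tau|z|^2/2}$ in place of $W$ gives
\[
D_\tau=D+\tfrac\tau2(\beta+\beta^*),\qquad \beta=\dbarb|z|^2\wedge{}.
\]

\begin{lem}\label{lem:conj}
If $W$ is a $t$-weight, then $\dW-\dbarb\in\OP^0$. For $\tau=\kappa_\pm t$, the symbol of $D_W-D_\tau\in\OP^0$ vanishes on $\Sigma^\pm$.
\end{lem}

\begin{proof}
The operator $\dW-\dbarb=[W,\dbarb]W^{-1}$ has order zero because $W$ is scalar. In a conic neighborhood of $\Sigma^\pm$, the operator $W-f_\pm$ has order $-1$. Its two products with $\dbarb$ have order zero there, and their symbols vanish on $\Sigma^\pm$ because $\sigma(\dbarb)$ does. Thus on $\Sigma^\pm$ the symbol of $\dW-\dbarb$ is $[f_\pm,\dbarb]f_\pm^{-1}=\frac\tau2\beta$. Now add the adjoint.
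\end{proof}

%
%
\section{The Basic Estimate}\label{sec:basic}

Both theorems follow from the next estimate. Here and below, $o(1)$ refers to $k\to\infty$ with $t$ and $W$ fixed. In this section, constants $C$ are independent of $t$, $\tau$, and $W$.

\begin{prop}\label{prop:basic}
There is a constant $K>0$ such that, for every $t\geq0$, every $t$-weight $W$, and every null sequence $u_k$,
\[
\sqrt t\,\|u_k\|\leq K\big(\|D_Wu_k\|+\|u_k\|\big)+o(1).
\]
\end{prop}

\subsection{Local estimates}
Let $\theta=\frac12\sum_a(z_a\,d\bar z_a-\bar z_a\,dz_a)$, and put $\nabla_X=X+\tau\theta(X)$ for a vector field $X$ on $M$. The form $\theta$ is purely imaginary, so the function $\theta(T)$ is real.

\begin{lem}\label{lem:parts}
Fix a sign $\pm$. Each point of $M$ has a neighborhood $U$ and a smooth Hermitian endomorphism $h$ of $\Lambda^{0,q}(U)$ with $\pm h\geq0$ such that
\[
t\|v\|^2+\Rre(h\nabla_Tv,v)\leq2\|D_\tau v\|^2+C\|v\|^2,\qquad \tau=\kappa_\pm t,
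\]
for all $t\geq 0$ and all smooth $(0,q)$-forms $v$ supported in $U$.
\end{lem}

\begin{proof}
For the sign $+$, use the frame given by weak $Z(q)$ and let $S=\{1,\dots,m_q\}$. For the sign $-$, use the frame given by weak $Z(n-1-q)$ and let $S=\{m_{n-1-q}+1,\dots,n-1\}$. In both cases $\tau(q-|S|)\geq t$. Take $U$ relatively compact in the domain of the frame, and set
\[
h=\sum_{j,k}c_{jk}e_ke_j^*-\sum_{j\in S}c_{jj}.
\]
Diagonalizing $(c_{jk})$ at a point shows that the eigenvalues of the first sum on $(0,q)$-forms are the sums of $q$ of the $\mu_j$. So $h\geq0$ in the first case. In the second case, since $\sum\mu_j=\sum c_{jj}$,
\[
h\leq\sum_{j\geq n-q}\mu_j-\sum_{j\in S}c_{jj}=\sum_{j\notin S}c_{jj}-\sum_{j\leq n-1-q}\mu_j\leq0.
\]

Let $Z_j=\nabla_{\Lb_j}=\Lb_j+\frac\tau2\Lb_j|z|^2$. Modulo terms of order zero that do not depend on $\tau$, we have $Z_j^*=-\nabla_{L_j}$, and $D_\tau$ equals $D'=\sum_j(e_jZ_j+e_j^*Z_j^*)$. Since $d\theta=\sum dz_a\wedge d\bar z_a$ and the frame is orthonormal, $[\nabla_{L_j},\nabla_{\Lb_k}]=\nabla_{[L_j,\Lb_k]}+\tau\delta_{jk}$. Therefore
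\begin{equation}\label{eqn:commutator}
[Z_k,Z_j^*]=c_{jk}\nabla_T+\tau\delta_{jk}+\cdots,
\end{equation}
where the dots stand for a combination of $1$, the $Z_\ell$, and the $Z_\ell^*$, with smooth coefficients independent of $\tau$.

Put $Y_j=Z_j^*$ for $j\in S$ and $Y_j=Z_j$ otherwise. By \eqref{eqn:clifford} and \eqref{eqn:commutator},
\begin{align*}
\|D'v\|^2&=\sum_{j,k}\big((e_j^*e_kZ_j^*Z_k+e_ke_j^*Z_kZ_j^*)v,v\big)\\
&=\sum_j\|Y_jv\|^2-\sum_{j\in S}([Z_j,Z_j^*]v,v)+\sum_{j,k}(e_ke_j^*[Z_k,Z_j^*]v,v)\\
&=\sum_j\|Y_jv\|^2+\Rre(h\nabla_Tv,v)+\tau(q-|S|)\|v\|^2+\mathcal E.
\end{align*}
The error $\mathcal E$ is the real part of a sum of terms $(bv,v)$, $(bY_\ell v,v)$, and $(bY_\ell^*v,v)=(v,Y_\ell(b^*v))$, with smooth matrices $b$ independent of $\tau$. Hence $|\mathcal E|\leq\sum_j\|Y_jv\|^2+C\|v\|^2$. Since $\|D'v\|^2\leq 2\|D_\tau v\|^2+C\|v\|^2$, the lemma follows.
\end{proof}

The next lemma controls the term containing $T$. Let $y$ be the last coordinate on $\R^{2n-1}$, and let $\eta$ be the last coordinate of the dual variable $\xi$.

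\begin{lem}\label{lem:convex}
Let $g\geq0$ be a smooth, compactly supported Hermitian matrix function on $\R^{2n-1}$. There is a constant $C_g$ such that
\[
\Rre\int\la g\,(-i\partial_y-a)w,w\ra\,dx\geq-C_g\int|w|^2\,dx
\]
for every $a\in\R$ and every vector-valued Schwartz function $w$ with $\supp\hat w\subset\{\eta\geq a\}$.
\end{lem}

\begin{proof}
Replacing $w$ by $e^{-iay}w$, we may take $a=0$. Write $\Delta_rw(y)=2w(y)-w(y+r)-w(y-r)$, suppressing the other variables. Since $\int_0^\infty(2-2\cos r\eta)r^{-2}\,dr=\pi\eta$ for $\eta\geq0$,
\[
-i\partial_yw=\frac1\pi\int_0^\infty\Delta_rw\,\frac{dr}{r^2},
\]
and the integral converges absolutely in $L^2$. For vectors $v$ and $v'$, the inequality $\la g(v-v'),v-v'\ra\geq0$ can be written as
\[
2\Rre\la g(v-v'),v\ra\geq\la gv,v\ra-\la gv',v'\ra.
\]
Take $g=g(y)$, $v=w(y)$, and $v'=w(y\pm r)$. Add the two inequalities, integrate, and translate $y$ in the last terms to obtain
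\[
2\Rre\int\la g\Delta_rw,w\ra\,dx\geq\int\la(\Delta_rg)w,w\ra\,dx\geq-C_g'\min\{r^2,1\}\int|w|^2\,dx.
\]
Now integrate against $r^{-2}\,dr$.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
By Friedrichs' lemma, we may assume that the $u_k$ are smooth.

We first choose cutoffs that do not depend on $t$. For each sign, cover $M$ by finitely many neighborhoods $U$ from Lemma \ref{lem:parts}, each with coordinates in which $\pm T=-i\partial_y$. In these coordinates $\eta>0$ on $\Sigma^\pm$ and $\eta<0$ on $\Sigma^\mp$. Choose real functions $\zeta\in C_c^\infty(U)$ with $\sum\zeta^2=1$ for each of the two covers. For each $U$, choose a smooth function $0\leq\psi(\xi)\leq1$ that is supported in $\{\eta\geq\delta|\xi|,\ |\xi|\geq\frac12\}$ for some $\delta>0$ and that, for $|\xi|\geq1$, is homogeneous of degree zero and equals $1$ on $\Sigma^\pm$ over $\supp\zeta$. Let $\Psi$ be the Fourier multiplier with symbol $\psi$, and put $P=\zeta\Psi\zeta$.

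The sum of these operators $P$, over both covers, has symbol $1$ on $\Sigma$. By Lemma \ref{lem:elliptic}, $\|u_k\|\leq\sum_P\|Pu_k\|+o(1)$. It therefore suffices to estimate a single $\sqrt t\,\|Pu_k\|$.

Let $\tau=\kappa_\pm t$ and $a=t\max_M|\theta(T)|$. Choose $R\geq 1$ so large that $\psi(\xi/R)$ is supported in $\{\eta\geq a\}$, and let $\Psi_R$ be the multiplier with this symbol. Set $w_k=\Psi_R\zeta u_k$ and $v_k=\zeta w_k$. Write the volume element as $\rho\,dx$, and let $g=\pm\rho\zeta^2h\geq0$. Since $\pm\nabla_T=-i\partial_y\pm\tau\theta(T)$ and $\pm h\geq0$,
\[
\Rre(h\nabla_Tv_k,v_k)\geq\Rre\big({\pm h}(-i\partial_y-a)v_k,v_k\big)
=\Rre\int\la g\,(-i\partial_y-a)w_k,w_k\ra\,dx\geq-C\|u_k\|^2.
\]
The equality holds because the term containing $\partial_y\zeta$ is purely imaginary. The last step uses Lemma \ref{lem:convex} and $0\leq\psi\leq1$. Lemma \ref{lem:parts} now gives $t\|v_k\|^2\leq2\|D_\tau v_k\|^2+C\|u_k\|^2$. The operator $\Psi_R-\Psi$ is smoothing, so $v_k-Pu_k\to0$ in $H^1$. Hence
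\begin{equation}\label{eqn:piece}
\sqrt t\,\|Pu_k\|\leq C\big(\|D_\tau Pu_k\|+\|u_k\|\big)+o(1).
\end{equation}

Finally,
\[
D_\tau P=PD_W+[D,P]+\big\{[D_\tau-D,P]+P(D_\tau-D_W)\big\}.
\]
The operators $P$ and $[D,P]$ are bounded and do not depend on $t$ or $W$. The first term in braces has order $-1$. The second has order zero; its symbol vanishes on $\Sigma^\pm$ by Lemma \ref{lem:conj}, and on $\Sigma^\mp$ because $\sigma(P)$ does. By Lemma \ref{lem:elliptic},
\[
\|D_\tau Pu_k\|\leq C\big(\|D_Wu_k\|+\|u_k\|\big)+o(1).
\]
Substituting this into \eqref{eqn:piece} completes the proof.
\end{proof}

%
%
\section{Regularity Theory for $\dbarb$}\label{sec:reg}

\subsection{Closed range in $L^2$}
For a $(0,q)$-form $u$, we have $\|D_Wu\|^2=\|\dW u\|^2+\|\dWs u\|^2$. Let $\Hc_W$ be the kernel of $D_W$ in $L^2_{0,q}$.

\begin{lem}\label{lem:closed}
Let $t\geq0$, and let $W$ be a $t$-weight. Then $\Hc_W$ has finite dimension, and the operators $\dW:L^2_{0,q-1}\to L^2_{0,q}$ and $\dW:L^2_{0,q}\to L^2_{0,q+1}$ and their adjoints have closed range.
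\end{lem}

\begin{proof}
Suppose first that $t>K^2$. Let $u_k$ be bounded in $L^2_{0,q}$ with $\|D_Wu_k\|\to0$. A subsequence converges weakly to some $u\in\Hc_W$, and Proposition \ref{prop:basic} applied to $u_k-u$ shows that it converges in norm. It follows that the unit ball of $\Hc_W$ is compact and that
\begin{equation}\label{eqn:coercive}
\|u\|\leq C_W\|D_Wu\|\qquad\text{for $(0,q)$-forms }u\in\Dom(D_W)\cap\Hc_W^\perp.
\end{equation}
Now $(\ker\dW)^\perp\subset\ker\dWs\cap\Hc_W^\perp$, and likewise with $\dW$ and $\dWs$ exchanged. So \eqref{eqn:coercive} gives closed range for $\dW$ and $\dWs$ on $(0,q)$-forms. A closed, densely defined operator has closed range exactly when its adjoint does, which proves the lemma for $t>K^2$.

The complexes $\dW$, for all $t$ and $W$, are conjugate to one another by bounded isomorphisms. Conjugation preserves closed range and the dimension of $\ker\dW/\Ran\dW\cong\Hc_W$. The general case follows.
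\end{proof}

\subsection{Hodge theory and the canonical solution operators}\label{sec:hodge}
We record the usual Hilbert space consequences of Lemma \ref{lem:closed} (cf.\ \cite[\S1.1]{Hor65}). For every $W$,
\[
L^2_{0,q}=\Hc_W\oplus\Ran\dW\oplus\Ran\dWs,
\]
and closed range gives \eqref{eqn:coercive}. The self-adjoint operator $\Box_W=\dW\dWs+\dWs\dW$ has quadratic form $\|D_Wu\|^2$. It therefore has range $\Hc_W^\perp$ and a bounded inverse $G$ there, which we extend by zero on $\Hc_W$. If $H$ is the projection onto $\Hc_W$, the decomposition above reads
\begin{equation}\label{eqn:hodge}
f=Hf+\dW\dWs Gf+\dWs\dW Gf.
\end{equation}
In particular, $I-\dWs\dW G$ is the orthogonal projection onto $\ker\dW$. Since $\|D_WGf\|^2=(f,Gf)$, the operators $\dW G$ and $\dWs G$ are bounded. Their adjoints are bounded extensions of $G\dWs$ and $G\dW$, and we denote these extensions by the same symbols.

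Let $f\in\Dom(\dW)$ have degree $q-1$, and put $u=G\dW f$. Applying \eqref{eqn:hodge} to $\dW f$ gives $\dW(f-\dWs u)=0$ and $\dWs\dW u=0$, hence $\dW u=0$. Also $\dWs u\perp\ker\dW$. This proves the first statement below for $f\in\Dom(\dW)$, and continuity extends it to all $f$. The second is symmetric.
\begin{equation}\label{eqn:adjacent}
\begin{aligned}
&\text{If }f\in L^2_{0,q-1}\text{ and }u=G\dW f,\text{ then }f-D_Wu\text{ is the projection of $f$ onto }\ker\dW.\\
&\text{If }f\in L^2_{0,q+1}\text{ and }u=G\dWs f,\text{ then }f-D_Wu\text{ is the projection of $f$ onto }\ker\dWs.
\end{aligned}
\end{equation}
The first of these orthogonal projections is $I-\dWs G\dW$.

\subsection{Regularity in $H^s$}
Let $\A$ be the restriction of $D_W$ to $(0,q)$-forms. Its adjoint acts on sums $w=w_{q-1}+w_{q+1}$ of forms of degrees $q-1$ and $q+1$ by $\A^*w=\dW w_{q-1}+\dWs w_{q+1}$.

\begin{prop}\label{prop:reg}
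For each $s>0$ there is $T_s$ with the following property. Let $W$ be a $t$-weight with $t\geq T_s$, and let $u\in L^2_{0,q}$ and $w\in L^2_{0,q-1}\oplus L^2_{0,q+1}$ satisfy
\[
\A u-w\in H^s,\qquad \A^*w\in H^s.
\]
Then $u,w\in H^s$.
\end{prop}

Let $J=\Lambda_s^{-1}$. This operator is bounded, positive, and injective on $L^2$, and its range is $H^s$. For $u\in L^2$ and $\ep>0$, put
\[
u_\ep=(J+\ep)^{-1}u.
\]
By the spectral theorem, $\|Ju_\ep\|\leq\|u\|$, and $u\in H^s$ if and only if $\|u_\ep\|$ stays bounded as $\ep\to0$. The point of this regularization is that commutators with $J+\ep$ do not depend on $\ep$.

\begin{lem}\label{lem:commute}
Let $X$ be one of $\dW$, $\dWs$, $\A$, $\A^*$. If $u,Xu\in L^2$, then $Xu_\ep\in L^2$ and
\[
\|(Xu)_\ep-Xu_\ep\|\leq C_s\|u_\ep\|+C_{s,W}\|u_\ep\|_{-1}.
\]
Neither constant depends on $\ep$, and $C_s$ does not depend on $t$ or $W$.
\end{lem}

\begin{proof}
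By Lemma \ref{lem:conj}, $X=X_0+B$, where $X_0$ is a first order differential operator independent of $W$, and $B\in\OP^0$. As $J$ is scalar, $Q=\Lambda_s[X,J]$ is the sum of $\Lambda_s[X_0,J]\in\OP^0$ and $\Lambda_s[B,J]\in\OP^{-1}$. Thus $\|Qu_\ep\|$ is bounded by the right side of the desired inequality. Applying $X$ to $u=(J+\ep)u_\ep$ gives
\[
Xu=(J+\ep)Xu_\ep+JQu_\ep.
\]
So $\ep Xu_\ep+JXu_\ep\in L^2$. Since $Xu_\ep\in H^{-1}$ and $J$ gains $s$ derivatives, iteration shows that $Xu_\ep\in L^2$. Then $(Xu)_\ep-Xu_\ep=(J+\ep)^{-1}JQu_\ep$, which has norm at most $\|Qu_\ep\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Take $T_s=4K^2(3C_s+1)^2$. If the conclusion fails, then $N_k=\|u_{\ep_k}\|+\|w_{\ep_k}\|\to\infty$ for some sequence $\ep_k\to0$. Put $U_k=u_{\ep_k}/N_k$ and $V_k=w_{\ep_k}/N_k$, so that $\|U_k\|+\|V_k\|=1$. Both $JU_k$ and $JV_k$ tend to zero, and $J$ has dense range. Hence $U_k$ and $V_k$ tend to zero weakly in $L^2$, and so in norm in $H^{-1}$. The hypotheses and Lemma \ref{lem:commute} give
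\[
\|\A U_k-V_k\|\leq C_s\|U_k\|+o(1),\qquad\|\A^*V_k\|\leq C_s\|V_k\|+o(1).
\]
Consequently,
\[
\|V_k\|^2=(V_k-\A U_k,V_k)+(U_k,\A^*V_k)\leq2C_s\|U_k\|\,\|V_k\|+o(1).
\]
It follows that $\|V_k\|\leq2C_s\|U_k\|+o(1)$ and $\|D_WU_k\|\leq3C_s\|U_k\|+o(1)$. In particular, $U_k$ is a null sequence, and Proposition \ref{prop:basic} yields
\[
\sqrt t\,\|U_k\|\leq K(3C_s+1)\|U_k\|+o(1).
\]
For $t\geq T_s$ this forces $\|U_k\|\to0$, and then $\|V_k\|\to0$. This contradicts $\|U_k\|+\|V_k\|=1$.
\end{proof}

%
%
\section{Proofs of Theorems \ref{thm:weighted} and \ref{thm:unweighted}}\label{sec:proofs}

We use $W$ to identify the weighted operators with those of Section \ref{sec:reg}.

\subsection{The statements in $L^2$}
A closed form that is orthogonal to the harmonic forms lies in the closure of the range of $\dW$. In degrees $q$ and $q+1$ it is therefore exact, by Lemma \ref{lem:closed}. The rest of Theorem \ref{thm:weighted}(i) is contained in Lemma \ref{lem:closed} and \S\ref{sec:hodge}. Theorem \ref{thm:unweighted} is the case $t=0$, $W=I$. We may also take $T_0=0$, so from now on $s>0$.

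\subsection{Continuity in $H^s$}
Let $t\geq T_s$ and $f\in H^s$. We apply Proposition \ref{prop:reg} three times.
\begin{itemize}
\item Take $u\in\Hc_W$ and $w=0$. This gives $\Hc_W\subset H^s$.
\item If $f$ has degree $q$, take $u=Gf$ and $w=\A u$. Then $\A^*w=f-Hf\in H^s$. Hence $Gf$, $\dW Gf$, and $\dWs Gf$ lie in $H^s$.
\item If $f$ has degree $q-1$ or $q+1$, take $u=G\dW f$ or $u=G\dWs f$, respectively, and $w=\A u-f$. Then $\A^*w=0$ by \eqref{eqn:adjacent}, so $u,w\in H^s$. In degree $q-1$, the form $-w$ is the Szeg\"o projection of $f$.
\end{itemize}

Only the Szeg\"o projection in degree $q$ remains. For $f\in H^s_{0,q}$, we now know that $a=\dWs Gf$, $b=\dW Gf$, and $\dW a+\dWs b=f-Hf$ lie in $H^s$. By Lemma \ref{lem:commute}, $\dW a_\ep+\dWs b_\ep$ is bounded in $L^2$ as $\ep\to0$. The two summands are orthogonal, so each is bounded. By the same lemma, $(\dWs b)_\ep$ is bounded. Thus $f-\dWs\dW Gf\in H^s$.

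Each of the seven operators in Theorem \ref{thm:weighted}(ii) is bounded in $L^2$ and maps $H^s$ into $H^s$. The closed graph theorem proves (ii).

\subsection{Closed range in $H^s$}
Let $X$ be any of the five operators in (iii). By \eqref{eqn:hodge} and \eqref{eqn:adjacent}, one of $G$, $\dWs G$, $G\dWs$, $\dW G$, $G\dW$ is a right inverse of $X$ on its $L^2$ range. For $t\geq T_s$, this inverse preserves $H^s$. The range of $X$ in $H^s$ is therefore the intersection of $H^s$ with its $L^2$ range, which is closed in $H^s$. This proves (iii).

\subsection{Solvability in $H^s$ and $C^\infty$}
Let $\alpha$ be as in (iv). By (i), $\alpha$ is in the $L^2$ range of $\dbarb$, and this condition involves no weight. If $\alpha\in H^s$, the canonical solution for any $t'$-weight with $t'\geq T_s$ lies in $H^s$.

For smooth $\alpha$, we finish with the standard Mittag-Leffler argument, as in \cite{Nic06,HaRa11}. The sets $E_k=\{u\in H^k_{0,\tilde q-1}:\dbarb u=\alpha\}$ are nonempty. Given $u\in E_k$, choose $u'\in E_{k+1}$ and smooth forms $g_j\to u-u'$ in $H^k$. For $t'\geq\max\{T_k,T_{k+1}\}$, part (ii) shows that the forms $u'+S_{\tilde q-1,t'}g_j$ lie in $E_{k+1}$ and converge to $u$ in $H^k$. We can therefore choose $u_k\in E_k$ inductively with $\|u_{k+1}-u_k\|_k\leq2^{-k}$, where the Sobolev norms are taken to increase with $k$. This sequence converges in every Sobolev space, and its limit is a smooth solution of $\dbarb u=\alpha$. \qed

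\end{document}
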